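\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\bigskip\noindent{\sf #1}\par\nopagebreak\medskip}
\newcommand{\stat}[1]{\medskip{\bf #1.}}
\newcommand{\pf}{\medskip{\sl Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\noindent
{\bf CLASSIFICATION OF IRREDUCIBLE REPRESENTATIONS OF THE ALGEBRA
$U'_q({\rm so}_4)$ AT ALL ROOTS OF UNITY}

\vskip 25 pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Havl\'\i\v cek, Klimyk and Po\v sta classified the irreducible finite
dimensional representations of the nonstandard deformation $U'_q({\rm so}_4)$
when $q$ is not a root of unity. We give the classification for every root of
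unity $q\ne\pm1$, of odd or even order, with no restriction on the central
character. Let $\ell$ be the order of $q^2$. All but finitely many irreducible
representations are given by explicit four-term formulas after a twist by an
automorphism from a fixed finite set. The remaining ones are classified by
highest weights. There are $4\ell(5\ell+1)$ of them if $q$ has odd order and
$\ell(5\ell+1)$ if $q$ has even order. All equivalences and all dimensions are
determined.
\end{abstract}

\sect{1. INTRODUCTION}

The algebra $U'_q({\rm so}_n)$ of Gavrilik and Klimyk [1] has generators
$I_{21},I_{32},\dots,I_{n,n-1}$. Two neighbouring generators $I,I'$ satisfy
$$
I^2I'-(q+q^{-1})II'I+I'I^2=-I',
$$
and the other pairs commute. This algebra is the coideal subalgebra in the
quantum symmetric pair of type AI. For $n=3,4$ it also occurs in the skein
theory of the torus with one or two punctures [2]. The problem of classifying
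its irreducible finite dimensional representations has two parts:
\medskip

(a) $q$ is not a root of unity;

(b) $q$ is a root of unity.
\medskip

For $n=4$, part (a) was settled by Havl\'\i\v cek, Klimyk and Po\v sta
[3, Theorem 4]: every irreducible representation is of the classical or of the
nonclassical type. Iorgov and Klimyk [4] extended this to all $n$, and Wenzl
[5] gave a proof by means of Verma modules.

Less is known about part (b). The case $n=3$ is treated in [6]; see also
[7, 8]. For $n\ge4$, families of representations were constructed in [9, 10],
and self-adjoint representations were studied in [5]. The strongest general
results known to us are those of Song and Zhang [11], for $q$ of odd order.
They determine the center and the maximal dimension of an irreducible
representation. They also show that this dimension is attained over twisted
conjugacy classes of maximal dimension, and that the fibre algebras are
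isomorphic along each class. They do not list the irreducible representations
of the degenerate fibres. For the related skein algebras, the papers
[8, 12, 13] study the Azumaya locus, that is, the central characters of the
irreducible representations of maximal dimension.

Here we solve part (b) for $n=4$, at every root of unity $q\ne\pm1$. Let $N$ be
the order of $q$ and $\ell$ the order of $q^2$. We obtain the following.
\medskip

(I) After one central element $\Delta$ is inverted, $U'_q({\rm so}_4)$ becomes
the algebra of invariants of a group of order 4 in a generalized Weyl algebra
(Theorem 1). This gives explicit matrices for all irreducible representations
with $\Delta\ne0$, which we call regular (Theorem 2).

(II) An irreducible representation becomes regular after a twist by an
automorphism from an explicit finite set, unless ten central elements take one
of five prescribed sets of values (Proposition 1). In the latter case we call
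it special.

(III) The special representations are classified by highest weights, and their
weight multiplicities are found (Theorem 3).

(IV) The result is a list of all irreducible representations without
repetitions (Theorem 4), together with the exact set of their dimensions.
\medskip

Combined with [3], this classifies the irreducible finite dimensional
representations of $U'_q({\rm so}_4)$ for all complex $q\ne0,\pm1$. We make no
claim about $n\ge5$.

Several of our tools come from earlier work. The embedding in (I) is a variant
of the homomorphism of [3, Theorem 2]; for difference operator realizations of
skein algebras see [14, 15]. Raising operators depending on the weight are used
in [3], and the modules of section 6 are a polynomial model of Verma modules as
in [5]. Chebyshev polynomials produce central elements as in [16]. Our
automorphisms come from the braid group action of [17]. The plan of moving a
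representation into general position and treating the exceptions separately was
used for smaller surfaces by Yu [8]. The use of completions and divided
differences in section 7 is modelled on the theory of Gelfand--Tsetlin modules
[18].

Throughout, $p=q^{1/2}$ is a fixed square root, and
$$
\vartheta=q^\ell,\qquad \an{z}=z+z^{-1},\qquad \{z\}=z-z^{-1}.
$$
Thus $N=\ell$ and $\vartheta=1$ for odd $N$, while $N=2\ell$ and $\vartheta=-1$
for even $N$.

\sect{2. THE ALGEBRA $U'_q({\rm so}_4)$}

We use the presentation of $U=U'_q({\rm so}_4)$ by six generators
[3, (11)--(15)], rescaled as
$$
(a,b,c,d,m,m')=\{q\}\,(I_{21},I_{32},I_{43},I_{41},I_{31},I_{42}).
$$
Put $[B,B']_q=pBB'-p^{-1}B'B$. The defining relations are
\begin{equation}\label{r1}
[B,B']_q=\{q\}B'',
\end{equation}
where $(B,B',B'')$ runs over the cyclic permutations of $(a,b,m)$, $(b,c,m')$,
$(c,d,m)$, $(d,a,m')$, and
\begin{equation}\label{r2}
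ac=ca,\qquad bd=db,\qquad m'm-mm'=\{q\}(ac-bd).
\end{equation}
In particular, $a,b,c$ generate $U$.

For $q^4\ne1$ this presentation is equivalent to the cubic one in section 1.
For $q=\pm{\rm i}$ the cubic relations alone are too weak. They hold whenever
$a^2=b^2=c^2=2$ and $ac=ca$, so the algebra they define maps onto the group
algebra of $(\Z_2\times\Z_2)*\Z_2$ and has exponential growth. For this reason
$U$ always means the algebra defined by (\ref{r1}) and (\ref{r2}).

Give $a,b,c,d$ degree 2 and $m,m'$ degree 3. The associated graded algebra of
$U$ is then a quotient of a skew polynomial ring $S$ in six variables, so the
ordered monomials span $U$. The relations are preserved by the automorphism
$$
\rho:\quad a\mapsto b\mapsto c\mapsto d\mapsto a,\qquad m\leftrightarrow m'.
$$
Let $T$ be the Chebyshev polynomial with $T(\an z)=\an{z^\ell}$. We put
$$
\hat a=T(a),\qquad \hat c=T(c),\qquad \Delta=(\hat a^2-4)(\hat c^2-4).
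$$

\sect{3. THE ALGEBRA HOMOMORPHISM $U'_q({\rm so}_4)\to\cA$}

Let $\cP=\C[x^{\pm1},y^{\pm1}]$, and let $\cR$ be obtained from $\cP$ by
inverting $x^{2\ell}-1$ and $y^{2\ell}-1$. The algebra $\cA$ is generated by
$\cR$, two central variables $C,C'$ and four elements $Y_{\epsilon\delta}$,
$\epsilon,\delta=\pm1$. The relations are
$$
Y_{\epsilon\delta}\,h(x,y)=h(q^\epsilon x,q^\delta y)Y_{\epsilon\delta},\qquad
Y_{\epsilon\delta}Y_{-\epsilon,-\delta}=P(qx^\epsilon y^\delta),
$$
where
\begin{equation}\label{P}
P(z)=\an{z^2}-C\an z+C',
\end{equation}
and each of $Y_{++},Y_{--}$ commutes with each of $Y_{+-},Y_{-+}$. This is a
generalized Weyl algebra [19] over $\cR[C,C']$. It is a domain, graded by
$\deg Y_{\epsilon\delta}=(\epsilon,\delta)$, and its nonzero homogeneous
components are free $\cR[C,C']$-modules of rank one. Each
$Y_{\epsilon\delta}^\ell$ commutes with all four elements $Y_{\epsilon'\delta'}$.

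Let $w_x$ be the automorphism $x\mapsto x^{-1}$,
$Y_{\epsilon\delta}\mapsto Y_{-\epsilon,\delta}$, and define $w_y$ similarly.
They generate a group $W$ of order 4. Consider the $W$-invariant elements
\begin{equation}\label{bij}
b_{ij}=\sum_{\epsilon,\delta}
\frac{(px^\epsilon)^i(py^\delta)^j}{\{x^\epsilon\}\{y^\delta\}}\,
Y_{\epsilon\delta},\qquad i,j\in\Z .
\end{equation}
We shall also use the map $\partial:\cP\to\cP^W$ given by
$$
\partial h=\sum_{\epsilon,\delta}
\frac{h(x^\epsilon,y^\delta)}{\{x^\epsilon\}\{y^\delta\}},\qquad
\partial(x^iy^j)=\chi_i(x)\chi_j(y),\qquad \chi_i(x)=\frac{\{x^i\}}{\{x\}} .
$$

\stat{Theorem 1} {\it The assignment
$$
a\mapsto\an x,\quad c\mapsto\an y,\quad b\mapsto b_{00},\quad
m\mapsto b_{-1,0},\quad m'\mapsto b_{01},\quad d\mapsto b_{-1,1}
$$
defines an injective homomorphism $\phi:U\to\cA$. Its image contains $C$, $C'$
and all $b_{ij}$. The element $\Delta$ is central, and $\phi$ extends to an
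isomorphism $U[\Delta^{-1}]\simeq\cA^W$.}

\pf We denote the proposed images by $a,b,\dots$ as well. Formula (\ref{bij})
gives
\begin{equation}\label{lin}
\begin{aligned}
a\,b_{ij}&=p^{-1}b_{i+1,j}+p\,b_{i-1,j},&\qquad
b_{ij}\,a&=p\,b_{i+1,j}+p^{-1}b_{i-1,j},\\
c\,b_{ij}&=p^{-1}b_{i,j+1}+p\,b_{i,j-1},&
b_{ij}\,c&=p\,b_{i,j+1}+p^{-1}b_{i,j-1}.
\end{aligned}
\end{equation}
These imply the eight relations (\ref{r1}) with $a$ or $c$ on the left hand
side.

In a product $b_{ij}b_{i'j'}$, the coefficient of
$Y_{\epsilon\delta}Y_{\epsilon'\delta'}$ depends on $i,i'$ through the factor
$X^iX'^{\,i'}$. Here $X=px^\epsilon$, and $X'=qX$ if $\epsilon'=\epsilon$, while
$X'=X^{-1}$ if $\epsilon'=-\epsilon$. Hence the terms with $\epsilon'=\epsilon$
disappear from $b_{ij}b_{i+1,k}-qb_{i+1,j}b_{ik}$. For $\epsilon'=-\epsilon$,
the part of the coefficient depending on $x$ is $p/\{x^\epsilon\}$, so the
terms with $\delta'=\delta$ cancel in pairs. Since
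$\sum_\epsilon P(zx^\epsilon)/\{x^\epsilon\}=\{z\}(a\an z-C)$, we obtain
\begin{equation}\label{quad}
b_{ij}b_{i+1,k}-qb_{i+1,j}b_{ik}
=-p\sum_\delta\frac{(py^\delta)^{j-k}}{\{y^\delta\}}
\bigl(a\an{qy^\delta}-C\bigr)
=\begin{cases}-p\{q\}a,&j=k,\\ qC-q^2ac,&j=k+1,\\ q^{-1}ac-C,&j=k-1.\end{cases}
\end{equation}
Interchanging $x$ and $y$ gives a second such formula. The cases $j=k$ of the
two formulas yield the other four relations (\ref{r1}). The remaining cases
give
$$
db-qm'm=qC-q^2ac,\qquad mm'-qbd=q^{-1}ac-C=mm'-qdb .
$$
These imply (\ref{r2}). So $\phi$ exists and $C\in\phi(U)$. By (\ref{lin}),
all $b_{ij}$ lie in $\phi(U)$. The same cancellation, now in both variables,
gives
\begin{align*}
b_{-1,1}b_{11}-qb_{01}^2-qb_{-1,2}b_{10}+q^2b_{02}b_{00}
&=q\,\partial\bigl(x^{-1}yP(qxy)\bigr)\\
&=q^3(c^2-1)+q^{-1}(a^2-1)-qC' .
\end{align*}
Hence $C'\in\phi(U)$.

The element $\phi(\Delta)=\{x^\ell\}^2\{y^\ell\}^2$ is central and invertible
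in $\cA$. Put $U_1=\phi(U)[\phi(\Delta)^{-1}]$, so that
$\cR^W\subset U_1\subset\cA^W$. The four equations (\ref{bij}) with
$i,j\in\{0,1\}$ can be solved over $\cR$ for the $Y_{\epsilon\delta}$. Thus
$\sum\cR b_{ij}=\sum\cR Y_{\epsilon\delta}$. This is an $\cR$-bimodule, so all
its powers lie in $\cR U_1$. Therefore
$$
\cA=\cR U_1=U_1+xU_1+yU_1+xyU_1 .
$$
Since $\{x\}$ and $\{y\}$ are invertible, $1,x,y,xy$ are right linearly
independent over $\cA^W$. It follows that $U_1=\cA^W$.

Finally, $\cA$ contains the polynomial ring in $x,y,C,C',Y_{++}^N,Y_{+-}^N$.
Central localizations and finite module extensions preserve the
Gelfand--Kirillov dimension [20], so $\phi(U)$ has dimension at least 6. If
$\phi$ had a kernel, the associated graded algebra of $\phi(U)$ would be a
proper quotient of the domain $S$, and would have dimension at most 5.
\epf

From now on we regard $U$ as a subalgebra of $\cA$. The substitutions
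$\sigma_x:Y_{\epsilon\delta}\mapsto px^\epsilon Y_{\epsilon\delta}$ and
$\sigma_y:Y_{\epsilon\delta}\mapsto py^\delta Y_{\epsilon\delta}$ define
automorphisms of $\cA$ over $\cR[C,C']$. They send $b_{ij}$ to $b_{i+1,j}$ and
$b_{i,j+1}$, so they restrict to automorphisms of $U$. For
$\tau_{ij}=\sigma_x^i\sigma_y^j\rho$ we have
\begin{equation}\label{tau}
\tau_{ij}(a)=b_{ij},\qquad \tau_{ij}(c)=b_{i-1,j+1},\qquad
\tau_{ij}(b)=c,\qquad \tau_{ij}(m)=b_{i,j+1}.
\end{equation}
Let $\Sigma_0$ consist of the $\tau_{ij}$ with $|i|\le2$, $|j|\le1$. Let
$\Sigma$ be the finite set of all products
$$
\rho^k\tau\tau',\qquad 0\le k\le3,\quad \tau,\tau'\in\Sigma_0 .
$$
Since $\tau_{00}=\rho$, the set $\Sigma$ also contains all $\rho^k$ and
$\rho^k\tau$.

\sect{4. PROPERTIES OF IRREDUCIBLE REPRESENTATIONS}

\stat{Lemma 1} {\it We have $T(b_{ij})=p^{\ell^2(i+j)}\beta_{ij}$, where}
\begin{equation}\label{beta}
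\beta_{ij}=(-1)^{\ell-1}\sum_{\epsilon,\delta}
\frac{x^{\ell\epsilon i}y^{\ell\delta j}}
{\{x^{\ell\epsilon}\}\{y^{\ell\delta}\}}\,Y_{\epsilon\delta}^\ell .
\end{equation}

\pf From $\hat a=\an{x^\ell}$ we get $\hat ab=\vartheta b\hat a$ and
$\hat ad=\vartheta d\hat a$. Applying $\rho$ gives $T(b)c=\vartheta cT(b)$ and
$T(b)a=\vartheta aT(b)$. So if $T(b)$ has a nonzero component of degree
$(k,k')$, then $q^k=q^{k'}=q^\ell$. We also have $|k|,|k'|\le\ell$ and
$k\equiv k'\equiv\ell\pmod2$. Hence $k,k'=\pm\ell$, and $T(b)$ is the sum of
the $\ell$-th powers of the four summands of $b$. The identity
$$
\prod_{k=0}^{\ell-1}\{q^kx\}\{q^ky\}=(-1)^{\ell-1}\{x^\ell\}\{y^\ell\}
$$
now gives the case $i=j=0$. The general case follows by applying
$\sigma_x^i\sigma_y^j$.
\epf

Formula (\ref{beta}) shows that
\begin{gather}
\beta_{i+1,j}+\beta_{i-1,j}=\hat a\beta_{ij},\qquad
\beta_{i,j+1}+\beta_{i,j-1}=\hat c\beta_{ij},\label{rec}\\
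\beta_{ij}x=\vartheta x\beta_{ij},\qquad
\beta_{ij}y=\vartheta y\beta_{ij},\qquad
\beta_{ij}b=\vartheta^{i+j}b\beta_{ij}.\label{sign}
\end{gather}
Thus $T(B)^2$ is central for $B=a,c,b_{ij}$. Since ordered monomials span $U$,
it is a finite module over a finitely generated central subalgebra. So all its
irreducible representations are finite dimensional.

Let $R$ be an irreducible representation. We write $\omega(B)$ for the scalar
$R(T(B)^2)$, and put
$$
\omega_{ij}=\omega(b_{ij})=\vartheta^{\ell(i+j)}R(\beta_{ij})^2,\qquad
\nu_j=\beta_{1j}-\beta_{-1,j}.
$$
An element commuting up to sign with each of $a,b,c$ has an invariant kernel,
so it is zero or invertible in $R$. This applies to $\hat a$, $\hat c$,
$\beta_{ij}$ and $\nu_j$. We call $R$ {\it regular} if $R(\Delta)\ne0$, that
is, if $\omega(a)\ne4$ and $\omega(c)\ne4$. We call $R$ {\it flat} if
$\omega(a)=4$ and $R(\nu_j)=0$ for all $j$.

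\stat{Lemma 2} {\it Let $\omega(a)=4$. For fixed $j$, the number $\omega_{ij}$
is a polynomial in $i$ of degree at most 2, which is constant if and only if
$R(\nu_j)=0$. If it is constant for two consecutive values of $j$, then $R$ is
flat. If it is constant for two values of $j$ differing by 2, then $R$ is flat
or $\omega(c)=0$.}

\pf We compute in $R$. For $\alpha=\hat a/2$ we have $\alpha^2=1$, and
(\ref{rec}) gives $\beta_{ij}=\alpha^i(\beta_{0j}+\frac i2\alpha\nu_j)$. By
(\ref{sign}),
$$
\omega_{ij}=\vartheta^{\ell j}\bigl(\beta_{0j}+\tfrac i2\alpha\nu_j\bigr)^2 .
$$
The coefficient of $i^2$ is $\pm\nu_j^2/4$, which vanishes only if $\nu_j=0$.
The last two assertions follow from $\nu_{j+1}+\nu_{j-1}=\hat c\nu_j$.
\epf

The same proof applies with the roles of $(a,i)$ and $(c,j)$ exchanged.

We attach two {\it labels} to each of the elements $a,c,b_{ij}$. The labels of
$a$ are $1,2$, and those of $c$ are $3,4$. The first label of $b_{ij}$ is 2 for
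even $i$ and 1 for odd $i$; the second is 3 for even $j$ and 4 for odd $j$. For
the six generators, these are the indices of the corresponding $I_{kl}$.
Consider the ten elements
\begin{equation}\label{ten}
a,\ b,\ c,\ d,\ m,\ m',\ b_{10},\ b_{0,-1},\ b_{-1,2},\ b_{-2,1}.
\end{equation}
By (\ref{lin}), the last four are $[b,a]_q$, $[c,b]_q$, $[d,c]_q$, $[a,d]_q$
divided by $\{q\}$. Hence $\rho$ permutes the ten elements and shifts their
labels cyclically.

Let $0\le k\le4$. We call $R$ {\it special of type $k$} if, for every $B$ in
(\ref{ten}),
\begin{equation}\label{rule}
\omega(B)=0\ \hbox{ when $k$ is a label of $B$},\qquad
\omega(B)=4\ \hbox{ otherwise}.
\end{equation}

\stat{Proposition 1} {\it An irreducible representation $R$ is special if and
only if none of the representations $R\circ\sigma$, $\sigma\in\Sigma$, is
regular. A special representation with $\omega(a)=4$ is flat.}

\pf Let $R$ be special. If $\omega(a)=4$, then
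$\omega_{-1,0}=\omega_{00}=\omega_{10}$ and
$\omega_{-2,1}=\omega_{-1,1}=\omega_{01}$, so $R$ is flat by Lemma 2. If
$\omega(a)=0$, then $R(\hat a)=0$, and (\ref{rec}) applies. In both cases
$\omega_{i+2,j}=\omega_{ij}$. In the same way $\omega_{i,j+2}=\omega_{ij}$.
Hence (\ref{rule}) holds for every $b_{ij}$. It follows that the class of
special representations is stable under $\sigma_x^{\pm1}$ and
$\sigma_y^{\pm1}$, as well as under $\rho$. No special representation is
regular, because $a$ and $c$ have no common label.

The converse takes three steps.

{\sl Step 1. Suppose that $\omega(a)=4$ and that no $R\circ\tau$,
$\tau\in\Sigma_0$, is regular.} Let $Q$ be the set of those $j$ for which
$\omega_{ij}=4$ for all $i$. Fix $j$ with $|j|\le1$. By (\ref{tau}), for each
of five values of $i$ we have $\omega_{ij}=4$ or $\omega_{i-1,j+1}=4$. One
alternative occurs three times, so Lemma 2 gives
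\begin{equation}\label{Q}
j\in Q\quad\hbox{or}\quad j+1\in Q\qquad(j=-1,0,1).
\end{equation}
Thus $Q$ contains two integers differing by 1 or 2. By Lemma 2, $R$ is flat or
$\omega(c)=0$.

{\sl Step 2. Suppose in addition that no $R\circ\tau\tau'$,
$\tau,\tau'\in\Sigma_0$, is regular.} Choose $j\in Q$ equal to 0 or 1. For
$|i|\le2$, Step 1 applies to $R\circ\tau_{ij}$. A flat representation has
$\omega(m)=\omega(b)$, so by (\ref{tau}) we obtain $\omega_{i,j+1}=\omega(c)$
or $\omega_{i-1,j+1}=0$. Again one alternative occurs three times, and
$\omega_{i,j+1}$ is independent of $i$. Hence $R$ is flat.

{\sl Step 3. Suppose that no $R\circ\sigma$, $\sigma\in\Sigma$, is regular.}
This hypothesis passes to $R\circ\rho$. One of $a,c$ and one of $b,d$ has
$\omega=4$. After a twist by a power of $\rho$ we may assume that
$\omega(a)=\omega(b)=4$. By Step 2, both $R$ and $R\circ\rho$ are flat. Since
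$\rho(b_{\mp1,0})=b_{0,\pm1}$ and $\rho(b)=c$, this gives
$$
\omega_{ij}=\omega_{0j},\qquad \omega_{00}=4,\qquad
\omega_{0,\pm1}=\omega(c).
$$
If $\omega(c)=4$, then all $\omega_{0j}$ equal 4, by Lemma 2 applied in the
variable $j$. So $R$ is special of type 0. If $\omega(c)=0$, then
$\omega_{02}=4$ by (\ref{rec}), and $R$ is special of type 4.

Assume that $\omega(c)\ne0,4$. Then $\omega_{02}=4$ by (\ref{Q}). So $\hat c$
and the $\beta_{0j}$, $-1\le j\le2$, are invertible in $R$. For $j=-1,0$ the
operator $\beta_{0,j+2}\beta_{0j}^{-1}$ is a scalar, by (\ref{sign}) and
Schur's lemma. Its square is $\omega_{0,j+2}/\omega_{0j}=1$. It is not $-1$,
because $\beta_{0,j+2}+\beta_{0j}=\hat c\beta_{0,j+1}\ne0$. Therefore
$2\beta_{01}=\hat c\beta_{00}$ and $2\beta_{00}=\hat c\beta_{01}$. This forces
$\omega(c)=4$, a contradiction.
\epf

\sect{5. IRREDUCIBLE REPRESENTATIONS OF THE REGULAR TYPE}

Fix complex values of $C,C'$ in (\ref{P}). A {\it chain} is a triple of complex
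numbers $(z,e,f)$, $z\ne0$, of one of the following two kinds.
\medskip

A {\it closed chain} has $(e,f)\ne(0,0)$ and
$ef=\prod_{k=0}^{\ell-1}P(zq^{2k+1})$. Its length is $r=\ell$, and its index
$k$ runs over $\Z$. We choose $\ell$-periodic sequences $e_k,f_k$ with
$e_kf_k=P(zq^{2k+1})$ whose products over a period are $e$ and $f$.

An {\it open chain} has $e=f=0$ and $P(zq^{-1})=0$. Its length is the least
$r\ge1$ with $P(zq^{2r-1})=0$, so $r\le\ell$. Its index runs over $0\le k<r$.
We put $f_k=P(zq^{2k+1})$, $e_{r-1}=0$, and $e_k=1$ for $k<r-1$.
\medskip

A {\it datum} is a collection $\lambda=(P;x_0,y_0;e,f;e',f')$ such that
$x_0,y_0\in\C^*$, $x_0^{2\ell}\ne1$, $y_0^{2\ell}\ne1$, and both $(z,e,f)$ and
$(z',e',f')$ are chains, where $z=x_0y_0$ and $z'=x_0/y_0$. Let $r,r'$ be their
lengths and $k,k'$ their indices. We define an $\cA$-module $V_\lambda$ with
basis $|k,k'\rangle$ by
\begin{align*}
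x|k,k'\rangle&=x_0q^{k+k'}|k,k'\rangle,&
y|k,k'\rangle&=y_0q^{k-k'}|k,k'\rangle,\\
Y_{--}|k,k'\rangle&=e_k|k+1,k'\rangle,&
Y_{++}|k,k'\rangle&=f_{k-1}|k-1,k'\rangle,\\
Y_{-+}|k,k'\rangle&=e'_{k'}|k,k'+1\rangle,&
Y_{+-}|k,k'\rangle&=f'_{k'-1}|k,k'-1\rangle.
\end{align*}
Here two symbols $|k,k'\rangle$ are identified when they have the same
eigenvalues of $x$ and $y$. Thus $\dim V_\lambda=rr'$ if both chains are open,
and $\dim V_\lambda=(N/\ell)rr'$ otherwise. The algebra $U$ acts by
\begin{equation}\label{act}
a=\an x,\qquad c=\an y,\qquad
b=\frac1{\{x\}\{y\}}\,(Y_{++}+Y_{--}-Y_{+-}-Y_{-+}).
\end{equation}

Consider the following moves on data. None of them changes $P$.
\medskip

(E1) $(x_0,y_0)\to(qx_0,qy_0)$ if the first chain is closed, and
$(x_0,y_0)\to(qx_0,q^{-1}y_0)$ if the second chain is closed;

(E2) $(e,f;e',f')\to(\vartheta e,\vartheta f;\vartheta e',\vartheta f')$;

(E3) $(x_0,y_0;e,f;e',f')\to(x_0,y_0^{-1};e',f';e,f)$;

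(E4) $(x_0,y_0;e,f;e',f')\to(x_0^{-1}q^{2-r-r'},y_0^{-1}q^{r'-r};f,e;f',e')$.
\medskip

We call $\lambda$ {\it symmetric} if its image under (E4) can also be reached
by (E1) and (E2). This never happens for odd $N$, since then (E1) and (E2)
preserve $x_0^\ell\ne\pm1$, while (E4) inverts it. For even $N$ it means that
\medskip

(S1) $z^{2\ell}=z'^{\,2\ell}=1$ and $(f,f')=\pm(e,e')$;

(S2) $zq^{r-1}=\pm1$ if the first chain is open, $z'q^{r'-1}=\pm1$ if the
second is open, and these two signs agree if both are open.

\stat{Theorem 2} {\it If $\lambda$ is not symmetric, then (\ref{act}) is an
irreducible representation $R_\lambda$ of $U$. If $\lambda$ is symmetric, it is
the direct sum of two nonequivalent irreducible representations
$R_\lambda^\pm$ of equal dimension. Every regular irreducible representation
arises in this way. Data related by the moves (E1)--(E4) give the same
irreducible representations, and unrelated data have none in common.}

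\pf We first find the irreducible $\cA$-modules. Fix $P$ and consider the
algebra generated by $(xy)^{\pm1},Y_{--},Y_{++}$. On an irreducible module, its
central elements $Y_{--}^\ell,Y_{++}^\ell$ act by scalars $e,f$. If one of
these is nonzero, the corresponding operator carries an eigenvector of $xy$
through a cycle of $\ell$ eigenvectors with distinct eigenvalues, which form a
basis. This is the module of a closed chain, determined by $(z^\ell,e,f)$. If
$e=f=0$, take an eigenvector killed by $Y_{++}$ and apply the powers of
$Y_{--}$. This gives the module of an open chain, determined by $z$. The same
holds for $(x/y)^{\pm1},Y_{-+},Y_{+-}$.

Let $\cA_0\subset\cA$ be the subalgebra fixed by $(x,y)\mapsto(-x,-y)$. It is
a central localization of the tensor product over $\C[C,C']$ of the two
algebras just considered. Its irreducible modules are therefore the tensor
products of two chain modules with $z^\ell\ne z'^{\,\pm\ell}$.

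We have $\cA=\cA_0\oplus x\cA_0$, and conjugation by $x$ acts on these modules
by (E2). If $N$ is odd or both chains are open, the module is fixed. It then
has exactly two extensions to $\cA$, namely the modules $V_\lambda$ for the two
choices $\pm(x_0,y_0)$. Otherwise the induced module is irreducible, equals
$V_\lambda$ for either choice, and determines the $\cA_0$-module up to (E2).
In this case the two choices are related by $\ell$ moves (E1). So the
$V_\lambda$ are all the irreducible $\cA$-modules, and (E1), (E2) generate the
equivalences between them.

By Theorem 1, the regular irreducible representations of $U$ are the
irreducible $\cA^W$-modules. The group $W$ acts freely on the spectrum of
$\cR$. Hence the averaging idempotent of $W$ generates the unit ideal of
$\cR\rtimes W$, and so of $\cA\rtimes W$. Taking $W$-invariants is therefore an
equivalence from $\cA\rtimes W$-modules to $\cA^W$-modules. It sends the module
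induced from $V_\lambda$ to the restriction of $V_\lambda$.

Twisting by $w_y$ and by $w_xw_y$ acts on data by (E3) and (E4). Neither $w_x$
nor $w_y$ fixes the class of $V_\lambda$, because $z^\ell\ne z'^{\,\pm\ell}$.
So the stabilizer is trivial unless $\lambda$ is symmetric, in which case it is
generated by $w_xw_y$. Clifford theory now gives the classification. In the
symmetric case, $R_\lambda^\pm$ are the two eigenspaces of an involution of
$V_\lambda$ implementing $w_xw_y$. This involution inverts the eigenvalues of
$x$ and $y$, so it fixes no basis line. Its eigenspaces thus have equal
dimension.
\epf

\sect{6. HIGHEST WEIGHT REPRESENTATIONS}

For $t,s\in\C^*$ put $F(z)=\an{tz}-\an s$. The formula
$$
(Y_{\epsilon\delta}h)(x,y)=F(x^\epsilon y^\delta)\,h(q^\epsilon x,q^\delta y)
$$
makes $\cR$ an $\cA$-module, with $P(z)=F(q^{-1}z)F(q^{-1}z^{-1})$. For $h$ in
$\Gamma=\cP^W=\C[a,c]$ we have
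\begin{equation}\label{verma}
b_{ij}h=\partial\bigl((px)^i(py)^jF(xy)\,h(qx,qy)\bigr).
\end{equation}
So $\Gamma$ is a $U$-module, which we denote by $M(t,s)$. The vector $v=1$
satisfies
\begin{equation}\label{hw}
bv=\an t v,\qquad dv=\an s v,\qquad pt\,mv=av,\qquad m'v=pt\,cv .
\end{equation}

Conversely, let $v$ be a vector satisfying (\ref{hw}) in any $U$-module. By
(\ref{lin}), for $h\in\Gamma$ the product $bh\in U$ lies in
$\Gamma b+\Gamma d+\Gamma m+\Gamma m'$. Hence $h\mapsto hv$ is a homomorphism
from $M(t,s)$ to this module.

\stat{Lemma 3} {\it If $R$ is irreducible and $R\circ\rho$ is flat, then $R$ is
a quotient of some $M(t,s)$.}

\pf Let $V$ be the module of $R\circ\rho$. The subspace
${\cal M}=U\oplus Ux$ of $\cA$ is a free left $U$-module, so
$H={\rm Hom}_U({\cal M},V)$ is nonzero and finite dimensional. Let $b_{0j}^+$
be the sum of the terms of $b_{0j}$ with $\epsilon=1$. By (\ref{bij}),
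$$
X_j:=b_{0j}\,x-p^{-1}b_{-1,j}=b_{0j}^+\{x\} .
$$
These elements of ${\cal M}$ satisfy
\begin{equation}\label{X}
\begin{gathered}
X_jx=qxX_j,\qquad X_0X_1=qX_1X_0,\\
cX_j=p^{-1}X_{j+1}+pX_{j-1},\qquad X_jc=pX_{j+1}+p^{-1}X_{j-1}.
\end{gathered}
\end{equation}
The second relation comes from the terms of $[b_{01},b_{00}]_q=\{q\}c$ whose
degree has first coordinate 2. The last two come from (\ref{lin}).

By $x^2=ax-1$, (\ref{sign}) and (\ref{X}), the space ${\cal M}$ is stable under
right multiplication by $x^{\pm1}$, $c$, $X_j$ and $\beta_{ij}$. The algebra
generated by these elements acts on $H$ by $(g\psi)(\mu)=\psi(\mu g)$. Flatness
and (\ref{sign}) show that $\nu_j$ and the central element
$\{x^\ell\}^2=\hat a^2-4$ act by zero.

The element $(b_{0j}^+)^\ell$ is the part of $T(b_{0j})$ whose degree has first
coordinate $\ell$. By Lemma 1, $X_j^\ell$ is therefore a scalar multiple of
$\nu_j+\{x^\ell\}\beta_{0j}$. Hence $X_j^{2\ell}=0$ on $H$.

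The nilpotent $q$-commuting operators $X_0,X_1$ have a nonzero common kernel.
By (\ref{X}), it is killed by all $X_j$ and is stable under $x$ and $c$. Choose
$\psi\ne0$ in it with $x\psi=t\psi$ and $c\psi=\an s\psi$. Since
$\psi(x)=t\psi(1)$, the vector $v=\psi(1)$ is nonzero. In $V$ it satisfies
$$
av=\an tv,\qquad cv=\an sv,\qquad pt\,bv=mv,\qquad pt\,m'v=dv,
$$
the last two equations being $\psi(X_0)=\psi(X_1)=0$. In terms of $R$ these are
the equations (\ref{hw}).
\epf

Every submodule of $M(t,s)$ is an ideal $I$ of $\Gamma$. The points
$(x_0,y_0)\in(\C^*)^2$ at which $I$ vanishes will be called the {\it weights}
of $\Gamma/I$.

\stat{Lemma 4} {\it An irreducible quotient of $M(t,s)$ with a weight
$(x_0,y_0)$ is special of type 0 or 4 if and only if
\begin{equation}\label{par}
t^{2\ell}=1,\qquad s^{2\ell}=\pm1,\qquad x_0^{2\ell}=1,\qquad
\an{(x_0y_0)^\ell}=\an{(st)^\ell}.
\end{equation}
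The type is 0 for $s^{2\ell}=1$ and 4 for $s^{2\ell}=-1$.}

\pf We have
$\prod_{k=0}^{\ell-1}F(q^{2k}z)=(-1)^{\ell-1}(\an{t^\ell z^\ell}-\an{s^\ell})$.
So by (\ref{beta}), $\beta_{ij}h=g_{ij}\,h(\vartheta x,\vartheta y)$, where
$$
g_{ij}=t^\ell\chi_{i+1}(x^\ell)\chi_{j+1}(y^\ell)
-\an{s^\ell}\chi_i(x^\ell)\chi_j(y^\ell)
+t^{-\ell}\chi_{i-1}(x^\ell)\chi_{j-1}(y^\ell).
$$
Since $g_{ij}(\vartheta x,\vartheta y)=\vartheta^{\ell(i+j)}g_{ij}$, it follows
that $\omega_{ij}=g_{ij}(x_0,y_0)^2$. In particular, the values of $\omega$ on
$a,b,c,d$ are the squares of $\an{x_0^\ell}$, $\an{t^\ell}$, $\an{y_0^\ell}$,
$\an{s^\ell}$.

Type 0 thus requires $x_0^{2\ell}=t^{2\ell}=y_0^{2\ell}=s^{2\ell}=1$. In that
case
$$
g_{ij}(x_0,y_0)=\pm2\bigl(1+ij-(stx_0y_0)^\ell\,ij\bigr),
$$
and (\ref{rule}) holds exactly when $(stx_0y_0)^\ell=1$. Type 4 requires
$x_0^{2\ell}=t^{2\ell}=1$ and $y_0^{2\ell}=s^{2\ell}=-1$. In that case
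$g_{ij}(x_0,y_0)=\pm2\chi_{j+1}(y_0^\ell)$, and (\ref{rule}) always holds.
These two sets of conditions together amount to (\ref{par}).
\epf

\sect{7. IRREDUCIBLE REPRESENTATIONS OF THE SPECIAL TYPE}

In this section $t^{2\ell}=1$ and $s^{2\ell}=\pm1$. Let $\zeta=\pm1$ if $N$ is
odd, and $\zeta=1$ if $N$ is even. Put
$$
\Omega=\bigl\{z\in\C^*:\ \an{z^\ell}=\an{(st)^\ell}\bigr\},\qquad
O=\bigl\{(x_0,y_0):\ x_0^N=\zeta,\ x_0y_0\in\Omega\bigr\}.
$$
We join each $z\in\Omega$ to $q^2z$ by an edge of length 1. This makes $\Omega$
the vertex set of one circle of length $\ell$ if $s^{2\ell}=1$, and of two such
circles if $s^{2\ell}=-1$. Inversion reflects the circle in the first case and
exchanges the circles in the second.

A point $\gamma=(x_0,y_0)\in O$ has {\it coordinates} $z=x_0y_0$ and
$z'=x_0/y_0$. Each pair $(z,z')\in\Omega^2$ with $(zz')^\ell=1$ comes from
exactly $N/\ell$ points. A {\it step} multiplies each of $x_0,y_0$ by
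$q^{\pm1}$, and so moves one coordinate along an edge. A full turn of one
coordinate takes $\gamma$ to $\vartheta\gamma$. Hence the steps and $W$
together act transitively on $O$.

Define $r$ by $t^2=q^{2-2r}$, $1\le r\le\ell$. Let $A$ be the open arc of
length $r$ whose ends are midpoints of edges and whose successive vertices are
$$
st,\ stq^2,\ \dots,\ stq^{2r-2}=s/t .
$$
Let $A'$ be its image under inversion. The zeros $s/t$ and $1/(st)$ of $F$ are
the last vertices of $A$ and $A'$. A step {\it enters} an arc if the moving
coordinate passes into it through one of its ends. The two arcs are counted
separately even when they coincide. Put $\kappa=\xi+\eta$, $\kappa'=\xi-\eta$
and $\fm=(\xi,\eta)$ in $\C[[\xi,\eta]]$.

\stat{Lemma 5} {\it The submodules $I\subset M(t,s)$ of finite codimension for
which $\Gamma/I$ has all its weights in $O$ correspond, preserving inclusions,
to the families $(J_\gamma)_{\gamma\in O}$ of ideals of finite codimension in
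$\C[[\xi,\eta]]$ with the following properties.

(a) $J_{w_x\gamma}$ and $J_{w_y\gamma}$ are obtained from $J_\gamma$ by
$\xi\mapsto-\xi$ and $\eta\mapsto-\eta$, respectively.

(b) If $z'=z^{-1}$, then $J_\gamma$ is stable under
$\partial_\xi g=(g(\xi,\eta)-g(-\xi,\eta))/\xi$. If $z'=z$, it is stable under
the analogous operator $\partial_\eta$.

(c) If a step from $\gamma$ to $\gamma'$ moves $z$ and enters $k$ of the arcs
$A,A'$, then $\kappa^kJ_\gamma\subset J_{\gamma'}$. The same holds for $z'$,
with $\kappa'$ in place of $\kappa$.

Moreover, $\dim\Gamma/I=\frac14\sum_\gamma{\rm codim}\,J_\gamma$.}

\pf The ring $\cP$ is free over $\Gamma$ with basis $1,x,y,xy$. Hence
$I\mapsto J=I\cP$ multiplies codimension by 4. It identifies the ideals of
$\Gamma$ with the ideals of $\cP$ stable under $\{x\}^{-1}(1-w_x)$ and
$\{y\}^{-1}(1-w_y)$. The pairing $\partial(gh)$ on $\cP$ is perfect over
$\Gamma$, since in one variable its matrix in the basis $1,x$ has determinant
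$-1$. By (\ref{verma}), $I$ is therefore a submodule if and only if
\begin{equation}\label{stab}
F(xy)\,h(qx,qy)\in J\quad\hbox{for all }h\in J .
\end{equation}

The ideal $J$ is determined by its completions $J_\gamma$, which we write in
the variables given by $x=x_0\exp\xi$, $y=y_0\exp\eta$. The function $\{x\}$ is
invertible at $\gamma$ unless $zz'=1$, in which case it is $\xi$ times a unit.
The same holds for $\{y\}$, with $z=z'$ and $\eta$. So stability under the two
operators above is equivalent to (a) and (b).

At $\gamma$, the function $F(xy)$ is a unit times $\kappa^k$, where $k$ is the
number of arcs whose last vertex is $z$. Thus (\ref{stab}) is condition (c) for
the steps from $q^2z$ to $z$. The other steps are obtained from these by (a).
\epf

Define the {\it height} of a vertex as the number of the arcs $A,A'$ that
contain it. If $A$ contains a point and its mirror image, then it contains a
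symmetric arc joining them. So every component of $A\cap A'$ is centered at one
of the two antipodal fixed points of the inversion. There are thus three cases.
In each we define a family $(J_\gamma)$, with $J_\gamma=(1)$ at all points not
mentioned.
\medskip

{\bf Case A:} $A\cap A'$ is empty. This is always so when $s^{2\ell}=-1$. Put
$J_\gamma=(\xi,\eta^2)$ if $z,z'$ lie in the same arc, and
$J_\gamma=(\xi^2,\eta)$ if they lie in different arcs. Put $J_\gamma=\fm$ if
exactly one of them has height 1.

{\bf Case B:} $A\cap A'$ is one arc. Let $u\ge1$ and $u'\ge0$ be the numbers of
vertices of height 2 and of height 0. According to the heights of $(z,z')$, put
$$
\begin{array}{c|cccc}
\hbox{heights}&(2,2)&(2,1)&(1,2)&(2,0),\ (0,2)\\ \hline
J_\gamma&(\xi^2,\eta^2)&(\kappa)+\fm^2&(\kappa')+\fm^2&\fm
\end{array}
$$

{\bf Case C:} $A\cap A'$ consists of two arcs $D,D'$, with $u\ge1$ and
$u'\ge1$ vertices. All other vertices have height 1. Put $J_\gamma=\fm$ if one
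coordinate lies in $D$ and the other in $D'$.

\stat{Theorem 3} {\it The module $M(t,s)$ has exactly one irreducible quotient
$L(t,s,\zeta)$ with weights in $O$. It corresponds to the family just defined,
and its dimension in Cases A, B, C is, respectively,
\begin{equation}\label{dims}
Nr,\qquad \frac N{2\ell}\,u(2\ell-u'),\qquad \frac N{2\ell}\,uu' .
\end{equation}
The equivalences between these representations are generated by
$s\to s^{-1}$ and $(t,s)\to(\vartheta t,\vartheta s)$.}

\pf {\sl The family defines a quotient.} Conditions (a) and (b) are read off
from the definitions, since $w_y$ exchanges $z,z'$ and $w_x$ sends $(z,z')$ to
$(z'^{-1},z^{-1})$. For (c) it is enough to move $z$. We split a step so that
it first leaves arcs and then enters arcs, one at a time. We must then check
that $J\subset J^-$ and $\kappa J^-\subset J$, where $J^-$ is the ideal
prescribed when the height of $z$ is lowered by one. This is immediate except
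for the heights $(2,2)$ in Case B. There it follows from
$\kappa\kappa'=\xi^2-\eta^2$ and $\fm^3\subset(\xi^2,\eta^2)$.

In Case A the codimension of $J_\gamma$ is the sum of the two heights. The sums
of the codimensions over all pairs $(z,z')$ in the three cases are
$$
4r\ell,\qquad 4u^2+4u(\ell-u-u')+2uu',\qquad 2uu' .
$$
Multiplying by $N/4\ell$ gives (\ref{dims}).

{\sl It is the only irreducible quotient with weights in $O$.} Let
$(J'_\gamma)$ be a family as in Lemma 5, and suppose that
$g\in J'_\gamma\setminus J_\gamma$ for some $\gamma$. We show that $J'=(1)$
everywhere. Call a {\it cell} a class of points of $O$ connected by steps that
cross no end of an arc. By (c), $J'$ is constant on each cell.

In Case A, call a cell inner if both coordinates have height 1. Such a cell
contains a point with $z'=z$ or $z'=z^{-1}$. If $J'$ has an element outside $J$
on this cell, then that element or its divided difference from (b) is a unit.
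So $J'=(1)$ on the cell. If $\gamma$ is not in an inner cell, then $g$ is a
unit. Moving the coordinate of height 0 into the nearest arc then puts $\kappa$
or $\kappa'$ into $J'$ on an inner cell. In either event $J'=(1)$ on some inner
cell. Moving a coordinate on until it next enters an arc costs one factor
$\kappa$ or $\kappa'$, so $J'=(1)$ on the next inner cell as well. By
transitivity and (a), this holds on all inner cells. Every other point is
reached from an inner cell without entering an arc.

In Case B, one coordinate of $\gamma$ has height 2; by symmetry let it be $z$.
Moving $z'$ into $A\cap A'$ multiplies $g$ by $1$, $\kappa'$ or $\kappa'^2$,
according as $z'$ has height 2, 1 or 0. The annihilators of these three
elements modulo $(\xi^2,\eta^2)$ are the corresponding entries of the table.
So the product lies outside $(\xi^2,\eta^2)$. The cell we have reached contains
points with $z'=z$ and points with $z'=z^{-1}$. Applying one of $1$,
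$\partial_\xi$, $\partial_\eta$, $\partial_\xi\partial_\eta$ gives a unit, so
$J'=(1)$ on this cell. For even $N$ there is a second cell with heights
$(2,2)$. It is reached by a full turn, which costs
$\kappa^2\notin(\xi^2,\eta^2)$, and the same argument applies to it. Every
other point is reached from these cells without entering an arc.

In Case C we may assume that $z\in D$, $z'\in D'$ and $J'_\gamma=(1)$. Write
$z'=zq^{2j}$, so that $y_0^2=q^{-2j}$. Move $z$ to $z^{-1}$ inside $D$, and
$z'$ to $z'^{-1}$ inside $D'$. Let $k,k'$ be the signed numbers of steps used.
The centers of $D$ and $D'$ are antipodal, so $2j+k'-k\equiv\ell\pmod{2\ell}$.
Hence $y_0q^{k-k'}=\vartheta y_0^{-1}$, and we have reached the point
$\vartheta(x_0^{-1},y_0^{-1})$ without leaving the cell. By (a),
$J'_{\vartheta\gamma}=(1)$. Thus $J'=(1)$ whenever one coordinate lies in $D$
and the other in $D'$. A cell with both coordinates in $D$, or both in $D'$, is
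reached from such a point at the cost of one factor $\kappa$. By (b), $J'=(1)$
there too. All remaining points are reached without entering an arc.

So $(J_\gamma)$ contains every proper family, which proves the first assertion.

{\sl Equivalences.} The function $F$ is unchanged by $s\to s^{-1}$. The module
$M(-t,-s)$ is obtained from $M(t,s)$ by changing the sign of $b$. For even $N$,
the operator $\hat a$ is invertible on $L(t,s,\zeta)$, commutes with $a,c$ and
anticommutes with $b$. So the stated equivalences hold.

Conversely, the class of $L=L(t,s,\zeta)$ determines its annihilator $I$ in
$\Gamma$. Hence it determines $\zeta$, $\Omega$ and the family $(J_\gamma)$.
The largest codimension is 2, 4 or 1 in Case A, B or C, so the case is
determined. The definition of the family then gives the heights of all
vertices, whose sum is $2r$.

The vertices of $A$ are those of height 2, together with those of height 1 in
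one of the two half-circles bounded by the fixed points. (For $s^{2\ell}=-1$,
read ``circles'' for ``half-circles''.) So the vertex sets of $A,A'$ are
determined up to order. If $r<\ell$, this determines their last vertices, that
is, the unordered pair $s/t$, $1/(st)$. If $r=\ell$, then $t^2=q^2$, and this
pair consists of the roots of $P$ divided by $q$. It is again determined,
because $C,C'\in U$. The pair determines $(t,\an s)$ up to a common sign. For
odd $N$ the sign is fixed by the central element $T(b)$, which acts on $L$ by
$2t^\ell$.
\epf

\sect{8. THE CLASSIFICATION THEOREM}

Enumerate the finite set $\Sigma$ of section 3 as
$\sigma_1={\rm id},\sigma_2,\sigma_3,\dots$

\stat{Theorem 4} {\it Let $q\ne\pm1$ be a root of unity. Every irreducible
representation of $U'_q({\rm so}_4)$ is equivalent to exactly one of the
following, the parameters being taken up to the equivalences of Theorems 2
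and 3:

(1) $L(t,s,\zeta)$, where $t^{2\ell}=s^{2\ell}=1$;

(2) $L(t,s,\zeta)\circ\rho^k$, where $t^{2\ell}=1$, $s^{2\ell}=-1$ and
$0\le k\le3$;

(3) $R\circ\sigma_k^{-1}$, where $R$ is one of $R_\lambda$, $R_\lambda^\pm$ and
$R(\sigma_k^{-1}\sigma_h(\Delta))=0$ for all $h<k$.

The series (1) and (2) together contain $4\ell(5\ell+1)$ representations if $N$
is odd, and $\ell(5\ell+1)$ if $N$ is even.}

\pf By Proposition 1, an irreducible representation $R_0$ is not special
precisely when some $R_0\circ\sigma_k$ is regular. Taking the least such $k$
and applying Theorem 2, we see that (3) lists each nonspecial representation
once.

Let $R_0$ be special of type 0 or 4. Then $R_0\circ\rho$ is special with
$\omega(a)=4$, and so is flat. By Lemma 3, $R_0$ is a quotient of some
$M(t,s)$, and by Lemma 4 its weights satisfy (\ref{par}). For odd $N$ the
element $\hat a$ is central, so $x_0^N$ has the same value on all weights. For
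even $N$ we have $x_0^N=1$. The weights therefore lie in one set $O$, and
$R_0\simeq L(t,s,\zeta)$ by Theorem 3. Conversely, each $L(t,s,\zeta)$ is
special by Lemma 4. Twisting by $\rho$ permutes the types $1,2,3,4$ cyclically.
Hence (1) and (2) list each special representation once.

There are $2\ell$ values of $t$. There are $\ell+1$ values of $\an s$ in (1)
and $\ell$ values in (2). This gives $2\ell(5\ell+1)$ choices of
$(t,\an s,k)$. For odd $N$ the sign $\zeta$ doubles this number. For even $N$
the identification of $(t,s)$ with $(-t,-s)$ halves it.
\epf

The conditions in (3) serve only to remove repetitions, and they can be
evaluated directly from the datum. Indeed, by Lemma 1 and (\ref{rec}), each of
$\rho^{\pm1},\sigma_x^{\pm1},\sigma_y^{\pm1}$ acts on
$T(a),T(b),T(c),T(d),T(m),T(m')$ by an explicit substitution of degree at most
2. The action of these six elements on $V_\lambda$ is given by (\ref{beta}) and
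(\ref{act}).

\stat{Corollary} {\it Let $r,r'$ run over $1,\dots,\ell$. Let $u\ge1$ and
$u'\ge0$ run over the integers for which $\ell-u-u'$ is even and nonnegative.
For odd $N$, the dimensions of the irreducible representations of
$U'_q({\rm so}_4)$ are exactly the numbers
$$
rr',\qquad \tfrac12u(2\ell-u').
$$
For even $N$, they are exactly the numbers
\begin{gather*}
2\ell r,\qquad \ell r,\qquad u(2\ell-u'),\qquad
\tfrac12rr'\ \ (r+r'\hbox{ odd}),\\
rr'\ \ (r+r'+\ell\hbox{ odd, or }r+r'\le\ell).
\end{gather*}
In particular, the largest dimension is $N\ell$.}

\pf The special representations have the dimensions (\ref{dims}). In Cases B
and C the number $\ell-u-u'$ of vertices of height 1 is even. All the values
(\ref{dims}) occur. Take $t=q^{1-r}$, with $s^{2\ell}=-1$ for Case A. For Cases
B and C take $s=tq^{u-1}$, with $2r=\ell+u-u'$ and $2r=\ell+u+u'$,
respectively. For odd $N$ one of $u,u'$ is even, so $uu'/2$ has the form $rr'$.

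For odd $N$, Theorem 2 gives only dimensions $rr'$. Let $N$ be even. A datum
with a chain of length $\ell$ gives the dimension $2\ell r$ or $\ell r$, unless
it is symmetric and both chains are open. If both lengths are less than $\ell$,
then
$$
zq^{-1},\quad zq^{2r-1},\quad z'q^{-1},\quad z'q^{2r'-1}
$$
are four distinct roots of $P$. None of them is $\pm1$, since such a root would
be double. As $z^\ell\ne z'^{-\ell}$, inversion must exchange the first two and
the last two. So in all remaining cases both chains are open and
\begin{equation}\label{cen}
z=\epsilon q^{1-r},\qquad z'=\epsilon'q^{1-r'},\qquad \epsilon,\epsilon'=\pm1 .
\end{equation}
The condition $z^\ell\ne z'^{\,\pm\ell}$ now reads
$(\epsilon\epsilon')^\ell\vartheta^{r+r'}=-1$. For $\epsilon=\epsilon'$ it says
that $r+r'$ is odd, and the datum is symmetric. For $\epsilon\ne\epsilon'$ it
says that $r+r'+\ell$ is odd, and the datum is not symmetric.

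Conversely, for any $N$, every choice (\ref{cen}) satisfying this condition is
realized by the polynomial $P$ with roots $\epsilon q^{\pm r}$,
$\epsilon'q^{\pm r'}$. For odd $N$ this gives all products $rr'$. For even $N$,
the dimension $\ell r$ comes from two open chains with $z=q^{1-r}$ and $z'$
generic, where $P$ has the roots $q^{\pm r}$, $(z'/q)^{\pm1}$.
\epf

For example, the dimensions are $1,2,3,4,5,6,9$ when $q$ has order 3, and
$1,2,3,4,8$ when $q=\pm{\rm i}$.

{\sl Remark:} The complete reducibility proved in [3, Theorem 5] fails at every
root of unity $q\ne\pm1$. The quotient of $M(t,s)$ by the central elements
$(\hat a^2-4)^2$ and $\hat c^2-4$ is finite dimensional, and the central
element $\hat a^2$ is not diagonalizable on it.

\sect{REFERENCES}

\begin{enumerate}\itemsep0pt
\item A. M. Gavrilik and A. U. Klimyk, {\it Lett. Math. Phys.} {\bf 21} (1991),
215--220.
\item D. Bullock and J. H. Przytycki, {\it Proc. Amer. Math. Soc.} {\bf 128}
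(2000), 923--931.
\item M. Havl\'\i\v cek, A. U. Klimyk and S. Po\v sta, Representations of the
$q$-deformed algebra $U'_q({\rm so}_4)$, {\it J. Math. Phys.} {\bf 42} (2001),
5389--5416.
\item N. Z. Iorgov and A. U. Klimyk, {\it Int. J. Math. Math. Sci.} {\bf 2005},
no. 2, 225--262.
\item H. Wenzl, On representations of $U'_q{\rm so}_n$, arXiv:1805.06268.
\item M. Havl\'\i\v cek and S. Po\v sta, {\it J. Math. Phys.} {\bf 42} (2001),
472--500.
\item N. Takenov, Representations of the Kauffman skein algebra of small
surfaces, arXiv:1504.04573.
\item T. Yu, Explicit representations and Azumaya loci of skein algebras of
small surfaces, arXiv:2312.00446.
\item M. Havl\'\i\v cek, A. U. Klimyk and E. Pelantov\'a, {\it Methods Funct.
Anal. Topology} {\bf 4} (1998), no. 3, 39--44.
\item N. Z. Iorgov and A. U. Klimyk, {\it Methods Funct. Anal. Topology}
{\bf 6} (2000), no. 3, 56--71.
\item J. Song and W. Zhang, Representations of quantum symmetric pairs at roots
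of unity, arXiv:2601.19670.
\item C. Frohman, J. Kania-Bartoszynska and T. T. Q. L\^e, Sliced skein
algebras and geometric Kauffman bracket, arXiv preprint (2023).
\item H. Karuo and J. Korinman, Azumaya loci of skein algebras,
arXiv:2211.13700.
\item K. Hikami, DAHA and skein algebra on surface: double-torus knots,
arXiv:1901.02743.
\item R. Detcherry and R. Santharoubane, An embedding of skein algebras of
surfaces into localized quantum tori from Dehn--Thurston coordinates,
{\it Geom. Topol.} {\bf 29} (2025).
\item F. Bonahon and H. Wong, {\it Invent. Math.} {\bf 204} (2016), 195--243.
\item A. I. Molev and E. Ragoucy, {\it Rev. Math. Phys.} {\bf 20} (2008),
173--198.
\item B. Webster, Gelfand--Tsetlin modules in the Coulomb context,
arXiv:1904.05415.
\item V. V. Bavula, {\it St. Petersburg Math. J.} {\bf 4} (1993), 71--92.
\item G. R. Krause and T. H. Lenagan, {\it Growth of Algebras and
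Gelfand--Kirillov Dimension}, revised edition, Amer. Math. Soc., Providence,
2000.
\end{enumerate}

\end{document}
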